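\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\GLE}{\mathrm{GLE}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[Generalized Lam\'e equations with given monodromy]
{Generalized Lam\'e equations with given monodromy:\\
uniqueness by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kuo and Lin used the Painlev\'e VI equation to prove that the
generalized Lam\'e equation
\[
y''(z)=\Big[\sum_{k=0}^3 n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2})+B\Big]y(z),
\qquad n_k\in\Z_{\geq 0},
\]
is determined by its monodromy, that the same is true in the presence of two
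further apparent singularities $\pm p$, and that raising one $n_k$ by $2$
always changes the monodromy. We prove the three assertions together by a
short elementary argument, which does not distinguish between completely
reducible and not completely reducible monodromy. Two different equations with
the same monodromy would produce a nonzero odd elliptic function with at most
one simple pole.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\tau$ with $\operatorname{Im}\tau>0$, and put $\omega_0=0$, $\omega_1=1$,
$\omega_2=\tau$, $\omega_3=1+\tau$, $\Lambda=\Z+\Z\tau$ and
$E_\tau=\C/\Lambda$. We write $\wp,\zeta,\sigma$ for the Weierstrass functions
of $\Lambda$, so that $\zeta=\sigma'/\sigma$ and
\begin{equation}\label{quasi}
\zeta(z+\omega_j)=\zeta(z)+\eta_j,\quad
\sigma(z+\omega_j)=-e^{\eta_j(z+\omega_j/2)}\sigma(z),\quad j=1,2.
\end{equation}

Let $\n=(n_0,n_1,n_2,n_3)\in\Z_{\geq0}^4$. This note concerns two families of
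equations
\begin{equation}\label{ode}
y''(z)=I(z)y(z)
\end{equation}
with an even elliptic potential $I$. The equation $\HH(\n,B)$, $B\in\C$, has
the Darboux-Treibich-Verdier potential
\[
I(z)=\sum_{k=0}^3 n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2})+B.
\]
The equation $\GLE(\n,p,A)$, where $p\notin\frac12\Lambda$ and $A\in\C$, has
the potential
\begin{align*}
I(z)={}&\sum_{k=0}^3 n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2})
+\tfrac34\big(\wp(z+p)+\wp(z-p)\big)\\
&+A\big(\zeta(z+p)-\zeta(z-p)\big)+B,
\end{align*}
in which $B$ is no longer free:
\begin{equation}\label{B}
B=A^2-\zeta(2p)A-\tfrac34\wp(2p)
-\sum_{k=0}^3 n_k(n_k+1)\wp(p+\tfrac{\omega_k}{2}).
\end{equation}

Our conventions on monodromy are those of \cite{CKL3}. For $\HH(\n,B)$ let
$\Omega=\C$. For $\GLE(\n,p,A)$ let $\Omega=\C\setminus(L+\Lambda)$, where $L$
is the segment from $-p$ to $p$. Here $p$ is chosen modulo $\Lambda$ so that
the translates of $L$ are disjoint, for instance $p=a+b\tau$ with
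$a,b\in[-\frac12,\frac12]$. Solutions of \eqref{ode} are single-valued and
meromorphic in $\Omega$ (see Section \ref{sec-pre}), and a fundamental system
$Y=(y_1,y_2)^T$ satisfies
\[
Y(z+\omega_j)=N_jY(z),\qquad j=1,2.
\]
The \emph{monodromy matrices} $N_1,N_2$ commute, and $\det N_j=1$ because the
Wronskian $\det(Y,Y')$ is a nonzero constant. By \cite{CKL1}, a suitable
choice of $Y$ brings them to one of two normal forms.

\begin{itemize}
\item[(a)] \emph{Completely reducible.} For some
$(r,s)\in\C^2\setminus\frac12\Z^2$,
\[
N_1=\begin{pmatrix}e^{-2\pi is}&0\\0&e^{2\pi is}\end{pmatrix},\qquad
N_2=\begin{pmatrix}e^{2\pi ir}&0\\0&e^{-2\pi ir}\end{pmatrix}.
\]
\item[(b)] \emph{Not completely reducible.} For some
$\varepsilon_1,\varepsilon_2\in\{\pm1\}$ and
$\mathcal C\in\C\cup\{\infty\}$,
\[
N_1=\varepsilon_1\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
N_2=\varepsilon_2\begin{pmatrix}1&0\\\mathcal C&1\end{pmatrix},
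\]
where for $\mathcal C=\infty$ the lower left entries $1,\mathcal C$ are
replaced by $0,1$.
\end{itemize}

\begin{definition}[\cite{CKL3}]
The global monodromy data of \eqref{ode} are the pair $\pm(r,s)$ modulo $\Z^2$
in case (a), and the triple $(2\varepsilon_1,2\varepsilon_2,\mathcal C)$ in
case (b).
\end{definition}

Do these data determine the equation? In other words, is the Riemann-Hilbert
correspondence one-to-one? In case (a) this was shown by Lin and Wang
\cite{LW} for the Lam\'e equation $\HH((n,0,0,0),B)$, and by Chen, Kuo and Lin
\cite{CKL2} for $\HH(\n,B)$. The latter authors then obtained the following
complete answer. Let $\n_k$ denote $\n$ with the entry $n_k$ increased by $2$.

\begin{theorem}[{\cite[Theorem 1.3]{CKL3}}]\label{main}
Let $\tau$ and $\n$ be arbitrary.
\begin{itemize}
\item[(1)] Two equations $\GLE(\n,p_1,A_1)$ and $\GLE(\n,p_2,A_2)$ with equal
global monodromy data coincide.
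\item[(2)] Two equations $\HH(\n,B_1)$ and $\HH(\n,B_2)$ with equal global
monodromy data coincide.
\item[(3)] For all $k\in\{0,1,2,3\}$ and $B_1,B_2\in\C$, the equations
$\HH(\n,B_1)$ and $\HH(\n_k,B_2)$ have different global monodromy data.
\end{itemize}
\end{theorem}

The proof in \cite{CKL3} lets $\tau$ vary and deforms $\GLE(\n,p,A)$ along a
solution of the Painlev\'e VI equation. It classifies these solutions for
$\n=\mathbf 0$, starting from Hitchin's formula \cite{Hit}, and reaches
general $\n$ through B\"acklund transformations and the invariance theorem of
\cite{IIS}. One limiting process then identifies $\mathcal C$, and another,
$p\to0$, gives (2) and (3). We know of no other proof of the full theorem. For
later work on the monodromy of these equations, see \cite{CL,CWW,KL}.

The purpose of this note is to prove Theorem \ref{main} on a fixed torus. The
tools are Frobenius series, the basic identities for $\wp,\zeta,\sigma$, and
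the fact that an elliptic function with at most one simple pole is constant.
The three assertions are special cases of one statement.

\begin{theorem}\label{general}
Consider two equations on $E_\tau$, each of type $\HH$ or $\GLE$, with indices
$\n,\tilde\n$ and potentials $I,\tilde I$. Let $d\in\{0,1,2\}$ count how many
of the two are of type $\GLE$, and put
\[
m_0=|n_0-\tilde n_0|+d,\qquad m_k=|n_k-\tilde n_k|,\quad k=1,2,3.
\]
Assume that
\begin{equation}\label{hyp}
\text{every $m_k$ is even}\quad\text{and}\quad m_0+m_1+m_2+m_3\leq2.
\end{equation}
If the two pairs of monodromy matrices are simultaneously conjugate, then
$I\equiv\tilde I$.
\end{theorem}

\begin{remark}
Neither condition in \eqref{hyp} can be dropped. The translation
$z\mapsto z+\frac12$ turns $\HH((n,0,0,0),B)$ into $\HH((0,n,0,0),B)$ and
preserves $N_1,N_2$. For $n=1$ only the first condition fails, and for $n=2$
only the second. The equations of indices $(1,0,0,0)$ and $(4,0,0,0)$ with
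equal monodromy found in \cite[Remark 1.4]{CKL3} have $m_0=3$.
\end{remark}

\begin{remark}
Our proof has three antecedents. Comparing two equations with the same
monodromy through $y_1\tilde y_2-y_2\tilde y_1$ is the classical proof of
Poincar\'e's theorem \cite{Poi} that a projective structure on a given compact
Riemann surface is determined by its monodromy. Elliptic products of solutions
of two Lam\'e equations are the basis of the argument in \cite{LW}, where they
are studied through the fourth order equation that they satisfy. Finally,
Chou, Wang and Wu \cite[proof of Lemma 2.1]{CWW} rule out scalar monodromy for
a single equation $\HH(\n,B)$ by noting that reflection has determinant $-1$
and that an odd elliptic product of two solutions vanishes at the half
periods. Lemma \ref{odd} below is a version of this count for two equations.
The step we add is in Section \ref{sec-proof}: equal monodromy, in either
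normal form, always yields a nontrivial \emph{odd} elliptic combination of
products.
\end{remark}

Section \ref{sec-pre} describes the local solutions and removes the branch
points $\pm p$. Section \ref{sec-prod} contains two lemmas on products of
solutions. The theorems are proved in Section \ref{sec-proof}, and Section
\ref{sec-app} records a consequence of the case $d=1$.

\section{Preliminaries}\label{sec-pre}

In this section \eqref{ode} is an equation of either type. The material is
standard (cf.\ \cite{CKL1}), and we include the proofs.

\subsection{Local solutions}

\begin{lemma}\label{local}
\textup{(i)} In the coordinate $t=z-\frac{\omega_k}{2}$ there is a basis of
local solutions $t^{-n_k}\phi(t^2)$, $t^{n_k+1}\psi(t^2)$, with $\phi,\psi$
holomorphic at $0$.

\textup{(ii)} In the coordinate $t=z\mp p$, every local solution of
$\GLE(\n,p,A)$ is $t^{-1/2}$ times a function holomorphic at $0$.
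\end{lemma}

\begin{proof}
All singularities are regular, so formal Frobenius solutions converge.

(i) Since $I$ is even and elliptic, $I(\frac{\omega_k}{2}+t)$ is even in $t$.
It therefore equals $n_k(n_k+1)t^{-2}$ plus a power series in $t^2$. For
$y=\sum_{l\geq0}b_lt^{\alpha+2l}$ with $\alpha\in\{-n_k,n_k+1\}$, the equation
expresses $2l(2l+2\alpha-1)b_l$ through $b_0,\dots,b_{l-1}$. The factor
$2l+2\alpha-1$ is odd, hence nonzero, so the recursion is solvable with
$b_0=1$.

(ii) As $I$ is even, it is enough to treat $p$. By \eqref{B},
\[
I(p+t)=\tfrac34t^{-2}-At^{-1}+A^2+O(t).
\]
For $y=\sum_{l\geq0}b_lt^{l-1/2}$ the recursion is
$l(l-2)b_l=-Ab_{l-1}+A^2b_{l-2}+\cdots$, with $b_l=0$ for $l<0$. It gives
$b_1=Ab_0$, and then holds automatically for $l=2$. Thus $b_0$ and $b_2$ are
free, and we obtain all solutions.
\end{proof}

\subsection{Translations and reflection}

Put $f=1$ for $\HH(\n,B)$ and $f(z)=\wp(z)-\wp(p)$ for $\GLE(\n,p,A)$. We
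write $I_2$ for the identity matrix.

\begin{lemma}\label{global}
Let $Y$ be a fundamental system with monodromy matrices $N_1,N_2$. Then
$U=\sqrt f\,Y$ extends meromorphically to $\C$, has no poles outside
$\frac12\Lambda$, and satisfies
\begin{equation}\label{law}
U(z+\omega_j)=N_jU(z),\qquad U(-z)=RU(z),
\end{equation}
where $R$ is a constant matrix with
\begin{equation}\label{R}
R^2=I_2,\qquad \det R=-1,\qquad RN_jR=N_j^{-1},\quad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\wp(z)-\wp(p)$ has simple zeros on $\pm p+\Lambda$, double poles
on $\Lambda$, and no other zeros or poles. So by Lemma \ref{local}, for every
local solution $y$ near any point, $\sqrt f\,y$ is meromorphic at that point,
and holomorphic unless the point is in $\frac12\Lambda$. Since $\C$ is simply
connected, these functions form a two-dimensional space of meromorphic
functions on $\C$, and the entries of $U$ are a basis. This space is preserved
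by $z\mapsto-z$ because $I$ and $f$ are even. This defines $R$, and
$R^2=I_2$.

For the first identity in \eqref{law} we need a $\Lambda$-periodic branch of
$\sqrt f$ in $\Omega$. For $\GLE(\n,p,A)$, take
\[
g(z)=\frac{i\,\sigma(z-p)}{\sigma(p)\sigma(z)}
\exp\Big(\frac12\int_L\zeta(z+w)\,dw\Big),\qquad z\in\Omega.
\]
Then $g(z)^2=-\sigma(z+p)\sigma(z-p)/(\sigma(p)\sigma(z))^2=f(z)$. Under
$z\mapsto z+\omega_j$, \eqref{quasi} shows that the fraction is multiplied by
$e^{-\eta_jp}$ and the exponential by $e^{\eta_jp}$. So $g$ is periodic.

Computing $U(-z-\omega_j)$ in two ways gives $RN_j=N_j^{-1}R$. Finally,
$\det(U,U')=f\det(Y,Y')$ is a nonzero even function, while
$U(-z)=RU(z)$ and $U'(-z)=-RU'(z)$. Hence $\det R=-1$.
\end{proof}

\section{Products of solutions of two equations}\label{sec-prod}

Take two equations as in Theorem \ref{general}, with fundamental systems $Y$
and $\tilde Y$. A tilde always refers to the second equation. For a constant
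$2\times2$ matrix $M$, define the meromorphic function
\[
F_M(z)=\det\big(MU(z),\tilde U(z)\big).
\]
It is linear in $M$, and it is a linear combination of the four products of an
entry of $U$ with an entry of $\tilde U$.

\begin{lemma}\label{indep}
If $I\not\equiv\tilde I$ and $F_M\equiv0$, then $M=0$.
\end{lemma}

\begin{proof}
Work in a small disc where both equations are regular. There
$\det(MY,\tilde Y)=0$ and the vector $\tilde Y$ has no zero, so $MY=h\tilde Y$
with $h$ holomorphic. Taking Wronskians gives
$\det M\cdot\det(Y,Y')=h^2\det(\tilde Y,\tilde Y')$, so $h$ is constant.
Differentiating $MY=h\tilde Y$ twice now gives $h(I-\tilde I)\tilde Y=0$.
Hence $h=0$, so $MY\equiv0$ and $M=0$.
\end{proof}

\begin{lemma}\label{odd}
Assume \eqref{hyp}. If $F_M$ is odd and elliptic, then $F_M\equiv0$.
\end{lemma}

\begin{proof}
Put $d_0=d$ and $d_1=d_2=d_3=0$, so that $m_k=|n_k-\tilde n_k|+d_k$. In the
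coordinate $t=z-\frac{\omega_k}{2}$, a local branch of $(f\tilde f)^{1/2}$ is
$t^{-d_k}$ times a holomorphic function of $t^2$. By Lemma \ref{local}(i),
$F_M$ is therefore a sum of four terms $t^\alpha\phi_\alpha(t^2)$, with
$\phi_\alpha$ holomorphic at $0$ and $\alpha$ equal to
\[
-d_k-n_k-\tilde n_k,\qquad 2-d_k+n_k+\tilde n_k,\qquad
1-d_k\pm(n_k-\tilde n_k).
\]
Since $m_k$ is even, the first two exponents are even and the last two are
odd. But an odd elliptic function is odd in $t$, so the first two terms add up
to zero. Thus
\[
\operatorname{ord}_{\omega_k/2}F_M\geq1-m_k,\qquad k=0,1,2,3.
\]
By Lemma \ref{global}, $F_M$ has no poles elsewhere on $E_\tau$. By
\eqref{hyp}, three of the $m_k$ are $0$ and the fourth is at most $2$. So $F_M$
has at most one simple pole on $E_\tau$ and is constant. It also has a zero,
so it vanishes.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec-proof}

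\begin{proof}[Proof of Theorem \ref{general}]
Choose $Y$ and $\tilde Y$ with the same monodromy matrices $N_1,N_2$, and
suppose that $I\not\equiv\tilde I$. Let $M$ be any matrix commuting with $N_1$
and $N_2$. By \eqref{law}, \eqref{R} and $\det N_j=1$,
\begin{align*}
F_M(z+\omega_j)&=\det\big(N_jMU(z),N_j\tilde U(z)\big)=F_M(z),\\
F_M(-z)&=\det\big(MRU(z),\tilde R\tilde U(z)\big)=-F_{\tilde RMR}(z).
\end{align*}
Hence $F_{M+\tilde RMR}(z)=F_M(z)-F_M(-z)$ is odd and elliptic. Lemmas
\ref{odd} and \ref{indep} give
\[
M+\tilde RMR=0.
\]
The choice $M=I_2$ shows that $\tilde R=-R$. Consequently
\begin{equation}\label{comm}
M=RMR\quad\text{for every $M$ commuting with $N_1$ and $N_2$.}
\end{equation}
The choice $M=N_j$ now gives $N_j=N_j^{-1}$ by \eqref{R}, and so $N_j=\pm I_2$
because $\det N_j=1$. But then \eqref{comm} holds for all matrices $M$, so $R$
is scalar. This is incompatible with $R^2=I_2$ and $\det R=-1$.
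\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Two equations with equal global monodromy data have the same normal form, up
to interchanging $y_1$ and $y_2$ in case (a). So their monodromy matrices are
simultaneously conjugate.

In (1) we have $d=2$ and $(m_0,m_1,m_2,m_3)=(2,0,0,0)$. In (2) all four
numbers are $0$. In (3) we have $m_k=2$, and the other three are $0$. Thus
\eqref{hyp} holds each time, and Theorem \ref{general} shows that the
potentials are equal. This proves (1) and (2). In (3) it is a contradiction,
since the coefficients of $(z-\frac{\omega_k}{2})^{-2}$ in the two potentials
are $n_k(n_k+1)$ and $(n_k+2)(n_k+3)$.
\end{proof}

\section{An application}\label{sec-app}

Let $n_0\geq1$ and $\n^\pm=(n_0\pm1,n_1,n_2,n_3)$. In \cite[Section 6]{CKL3}
the equations $\HH(\n^\pm,B)$ appear as the limits of $\GLE(\n,p,A)$ when
$p\to0$ along an isomonodromic deformation. Theorem \ref{general} shows
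directly that injectivity persists when these limits are added to the family.

\begin{corollary}
For fixed $\tau$ and $\n$ with $n_0\geq1$, distinct equations in the set
\[
\{\GLE(\n,p,A)\mid p\notin\tfrac12\Lambda,\ A\in\C\}
\cup\{\HH(\n^+,B),\ \HH(\n^-,B)\mid B\in\C\}
\]
have different global monodromy data.
\end{corollary}

\begin{proof}
For any two members of this set, $m_0\in\{0,2\}$ and $m_1=m_2=m_3=0$.
\end{proof}

\end{document}
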